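\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\defbold}{\textbf}
\newcommand{\inv}{^{-1}}
\newcommand{\tdlc}{t.d.l.c.\@\xspace}
\newcommand{\para}{\mathrm{par}}
\newcommand{\Zb}{\mathbb{Z}}

\title{A short proof of the scale 1 criterion for groups acting on non-positively curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let a totally disconnected, locally compact group $G$ act properly and continuously by isometries on a complete CAT(0) space or a proper Gromov-hyperbolic space. Reid showed that a hyperbolic element of $G$ has scale $1$ exactly when its repelling point has open stabilizer, and gave five further equivalent conditions. We give a short proof of this theorem that assumes no results from scale theory. The compact open subgroup witnessing scale $1$ is obtained directly, as the stabilizer of a finite union of cosets. As an application we recover Reid's formula for the scale and his description of the tidy subgroups.
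\end{abstract}

\section{Introduction}

\subsection{Background and scope}

The \defbold{scale} of an element $g$ of a totally disconnected, locally compact (\tdlc) group $G$, introduced by Willis \cite{Willis94,Willis01}, is
\[
s_G(g) := \min_U |gUg\inv : gUg\inv \cap U|,
\]
where $U$ runs through the compact open subgroups of $G$. Those $U$ that attain the minimum are called \defbold{minimizing} for $g$. Thus $s_G(g)=1$ means that $gUg\inv \le U$ for some $U$.

Reid \cite{Reid} interpreted the scale geometrically for groups acting on an \defbold{NPC space}, that is, a geodesic space $X$ that is either complete and CAT(0), or proper and $\delta$-hyperbolic. As in \cite{Reid}, an isometric action is \defbold{proper} if the sets $\{h \in G \mid d(hx,x) \le r\}$ are compact. We call a subset of $G$ \defbold{bounded} if its closure is compact.

The purpose of this article is to give an elementary proof of Reid's characterization of hyperbolic elements of scale $1$, Theorem~\ref{thm:main} below. The results stated in this introduction are all from \cite{Reid}; our contribution is the proof. It uses van Dantzig's theorem, Haar measure and two textbook facts about geodesics. We do not revisit the results of \cite{Reid} on axis trees and contraction groups.

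\subsection{Stabilizers as parabolic groups}

The \defbold{parabolic group} $\para_G(g)$ consists of those $h \in G$ for which $\{g^nhg^{-n} \mid n \ge 0\}$ is bounded. The geometry enters through the following statement, which combines \cite[Theorem~1.1 and Proposition~3.2]{Reid}. For locally finite CAT(0) complexes, the description of the parabolic group goes back to Baumgartner--Ramagge--R\'emy \cite[\S3]{BRR}.

\begin{thm}[See Section~\ref{sec:parabolic}]\label{thm:para}
Suppose that a locally compact group $G$ has a proper continuous isometric action on an NPC space, and that $g \in G$ is hyperbolic with attracting point $\xi$. Then $G_\xi$ is closed and equal to $\para_G(g\inv)$. Moreover, if $B \subseteq G_\xi$ is bounded, then so is $\bigcup_{n \ge 0} g^{-n}Bg^n$.
\end{thm}

\subsection{The criterion for scale 1}

Here is the main theorem, which is \cite[Theorem~1.4]{Reid}. We write $\Delta_H$ for the modular function of $H$.

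\begin{thm}[See Section~\ref{sec:main}]\label{thm:main}
Suppose that a \tdlc group $G$ has a proper continuous isometric action on an NPC space. For a hyperbolic element $g \in G$, whose attracting and repelling points we denote by $\xi_+$ and $\xi_-$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $s_G(g)=1$;
\item $s_{G_{\xi_+}}(g)=1$;
\item $\Delta_{G_{\xi_+}}(g)=1$;
\item $G_{\xi_-}$ is open in $G$;
\item $G_{\xi_-} \cap G_{\xi_+}$ is open in $G_{\xi_+}$;
\item $G_{\xi_+} \le G_{\xi_-}$;
\item every hyperbolic element of $G$ with attracting point $\xi_+$ has repelling point $\xi_-$.
\end{enumerate}
\end{thm}

\begin{rem}
For hyperbolic groups acting on their Cayley--Abels graphs, Reid attributes the equivalence of (i) and (iv) in essence to \cite[Lemma~21]{BMW}. The only earlier proof of the full theorem that we know of is the one in \cite{Reid}. It obtains the equivalence of (i)--(iv) from \cite[Propositions~3.21 and~3.24]{BW} and \cite[Proposition~4.3]{Willis01}, and so depends on the theory of tidy subgroups and contraction groups. For (vii) it treats the two kinds of space separately, using the product decomposition theorem in the CAT(0) case.

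None of these results is needed here. We arrange the implications so that a subgroup has to be constructed only once, in passing from (vi) to (i). Under (vi) it is easy to write down a compact open \emph{set} $A$ and a compact open subgroup $V$ with
\[
A = V \cdot gAg\inv.
\]
This identity shows at once that $R = \{h \in G \mid Ah = A\}$ satisfies $gRg\inv \le R$. The subgroup $R$ has the same form as the output of Willis's tidying procedure (see Remark~\ref{rem:credit}), but the identity replaces the analysis of that procedure. Condition (vii) is handled for both kinds of space by one application of the estimate behind Theorem~\ref{thm:para}.
\end{rem}

\subsection{Minimizing subgroups}

Although Theorem~\ref{thm:main} concerns only scale $1$, it quickly yields the scale and the minimizing (equivalently, tidy) subgroups of every hyperbolic element, as described in \cite[Corollary~1.2 and Theorem~1.9]{Reid}. The formula for the scale is the geometric form of \cite[Proposition~3.21]{BW}. This application plays no part in the proof of Theorem~\ref{thm:main}.

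\begin{thm}[See Section~\ref{sec:tidy}]\label{thm:tidy}
In the setting of Theorem~\ref{thm:main} we have $s_G(g) = s_{G_{\xi_+}}(g) = \Delta_{G_{\xi_+}}(g)$. A compact open subgroup $U$ of $G$ is minimizing for $g$ precisely when
\[
U = U_{\xi_+}U_{\xi_-}, \qquad g\inv U_{\xi_+}g \le U, \qquad gU_{\xi_-}g\inv \le U,
\]
and in that case $U_{\xi_\pm} = \bigcap_{n \ge 0} g^{\pm n}Ug^{\mp n}$.
\end{thm}

\section{Preliminaries}

\subsection{Compact open subgroups}

By van Dantzig's theorem \cite[Theorem~7.7]{HR}, the compact open subgroups of a \tdlc group $G$ form a base of identity neighbourhoods. Given $g \in G$, we write $\alpha(h) = ghg\inv$ throughout. If $H$ is a closed subgroup containing $g$, with Haar measure $\mu$, then $\mu(\alpha(E)) = \Delta_H(g)\mu(E)$ for Borel sets $E \subseteq H$. For a compact open subgroup $U$, put
\[
U_+ := \bigcap_{n \ge 0}\alpha^n(U), \qquad U_- := \bigcap_{n \ge 0}\alpha^{-n}(U).
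\]
Note that $U_+ \le \alpha(U_+)$ and $U_+ \le \para_G(g\inv)$. The next observation comes from the proof of \cite[Lemma~1]{Willis94}.

\begin{lem}\label{lem:shrink}
For every compact open subgroup $U$ there is a compact open subgroup $V$ with $U_+ \le V \le U$ and $V = (V \cap \alpha\inv(V))U_+$.
\end{lem}

\begin{proof}
The set $\alpha\inv(U)U_+$ is open and contains $U_+$, so by compactness it contains $V := \bigcap_{n=0}^k\alpha^n(U)$ for some $k$. Write $v \in V$ as $wu$ with $w \in \alpha\inv(U)$ and $u \in U_+$. Then $w = vu\inv$ lies in $V \cap \alpha\inv(U)$, which equals $V \cap \alpha\inv(V)$.
\end{proof}

\subsection{Rays and hyperbolic isometries}

Let $X$ be an NPC space with base point $x$; in the CAT(0) case set $\delta = 0$. Geodesic rays $\rho$ and $\sigma$ are \defbold{asymptotic} if $d(\rho(t),\sigma(t))$ is bounded, and the boundary $\partial X$ is the set of asymptotic classes. We use the following two facts from \cite{BH}.
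\begin{itemize}
\item In a CAT(0) space, $t \mapsto d(\rho(t),\sigma(t))$ is convex \cite[II.2.2]{BH}.
\item In a proper $\delta$-hyperbolic space, every quasi-geodesic ray is at finite Hausdorff distance from a geodesic ray \cite[III.H.3.1]{BH}.
\end{itemize}

An isometry $g$ is \defbold{hyperbolic} if it translates some geodesic line nontrivially (in the CAT(0) case), or if $n \mapsto g^nx$ is a quasi-isometric embedding of $\Zb$ (in the $\delta$-hyperbolic case). Either way, the forward orbit $\{g^nx \mid n \ge 0\}$ is at finite Hausdorff distance from a geodesic ray. The class of this ray is the \defbold{attracting point} of $g$, and the \defbold{repelling point} of $g$ is the attracting point of $g\inv$. Both points are fixed by $g$.

We include a proof of the following standard estimate.

\begin{lem}\label{lem:rays}
Let $\rho$ and $\sigma$ be geodesic rays and let $r = d(\rho(0),\sigma(0))$. If $\rho$ lies in a bounded neighbourhood of $\sigma$, then $d(\rho(t),\sigma(t)) \le 3r+4\delta$ for all $t \ge 0$. In particular the rays are asymptotic.
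\end{lem}

\begin{proof}
If $d(\rho(t),\sigma(s)) \le b$, then $|t-s| \le b+r$ and so $d(\rho(t),\sigma(t)) \le 2b+r$. Hence $d(\rho(t),\sigma(t))$ is bounded. In the CAT(0) case it is also convex, so it is at most $r$.

In the $\delta$-hyperbolic case, fix $t$ and consider a geodesic quadrilateral with corners $\rho(0)$, $\rho(T)$, $\sigma(T)$, $\sigma(0)$, having two sides along the rays. The point $\rho(t)$ is within $2\delta$ of one of the three other sides. For large $T$ this cannot be the side from $\rho(T)$ to $\sigma(T)$, whose length is bounded. So $\rho(t)$ is within $b = r+2\delta$ of a point of $\sigma$, and the first sentence of the proof applies.
\end{proof}

\section{The stabilizers of the attracting and repelling points}

\subsection{The parabolic group}\label{sec:parabolic}

Write $\ell(h) = d(hx,x)$. For a proper continuous action, a subset of $G$ is bounded if and only if $\ell$ is bounded on it. The next lemma is a variant of \cite[Proposition~3.2]{Reid}.

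\begin{lem}\label{lem:displacement}
Let $g$ be a hyperbolic isometry with attracting point $\xi$. There is a constant $c$ such that, for every isometry $h$, the following are equivalent:
\begin{enumerate}[(a)]
\item $h\xi = \xi$;
\item $d(hg^nx,g^nx) \le 3\ell(h)+c$ for all $n \ge 0$;
\item $d(hg^nx,g^nx)$ is bounded over $n \ge 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a ray $\rho$ representing $\xi$, and a number $a$ exceeding both $d(x,\rho(0))$ and the Hausdorff distance from $\rho$ to $\{g^nx \mid n \ge 0\}$. The function $y \mapsto d(hy,y)$ is $2$-Lipschitz. If (a) holds, then by Lemma~\ref{lem:rays} this function is at most $3(\ell(h)+2a)+4\delta$ on $\rho$, which gives (b) with $c = 8a+4\delta$. Clearly (b) implies (c). If (c) holds, then the function is bounded on $\rho$, which is (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:para}]
We have $d(hg^nx,g^nx) = \ell(g^{-n}hg^n)$, so condition (c) says that $h \in \para_G(g\inv)$. Condition (b) is a closed condition on $h$, and it gives the last assertion.
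\end{proof}

\subsection{A subgroup witnessing scale 1}

The following proposition involves no geometry.

\begin{prop}\label{prop:witness}
Let $G$ be a \tdlc group, let $g \in G$ and let $U$ be a compact open subgroup. If $K := \bigcup_{n \ge 0}\alpha^n(U_+)$ is bounded, then $s_G(g)=1$.
\end{prop}

\begin{proof}
The union is ascending, so $K$ is a subgroup and $\alpha(K)=K$. Take $V$ as in Lemma~\ref{lem:shrink} and put $A = VK$. Since $V\alpha(V) = V\alpha(U_+)$, we have
\[
V\alpha(A) = V\alpha(V)K = V\alpha(U_+)K = A.
\]
As $A$ is bounded, it is a finite union of cosets $Vk_1,\dots,Vk_m$. The subgroup
\[
R := \{h \in G \mid Ah = A\}
\]
therefore contains the open subgroup $\bigcap_i k_i\inv Vk_i$. It is also contained in $A$, because $1 \in A$. So $R$ is compact and open. For $h \in R$ we have
\[
A\alpha(h) = V\alpha(A)\alpha(h) = V\alpha(Ah) = V\alpha(A) = A.
\]
Thus $\alpha(R) \le R$.
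\end{proof}

\begin{rem}\label{rem:credit}
One can check that $R = \{v \in V \mid kvk\inv \in VK \text{ for all } k \in K\}K$. This is the formula in the last step of Willis's tidying procedure (\cite[\S3]{Willis01}, summarized in \cite[\S2]{BW}), with $K$ in place of the compact group used there. Stabilizers of finite sets of cosets also occur in M\"oller's graph-theoretic construction of tidy subgroups \cite{Moller}.
\end{rem}

\subsection{Equivalence of the seven conditions}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $P = G_{\xi_+}$ and $Q = G_{\xi_-}$. By Theorem~\ref{thm:para}, applied to $g$ and to $g\inv$, these groups are closed, with $P = \para_G(g\inv)$ and $Q = \para_G(g)$. Moreover,
\begin{equation}\label{eq:uniform}
\bigcup_{n \ge 0}\alpha^{-n}(B) \text{ is bounded for bounded } B \subseteq P, \quad \text{as is } \bigcup_{n \ge 0}\alpha^{n}(B) \text{ for bounded } B \subseteq Q.
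\end{equation}
Let $\mu$ be a Haar measure on $P$.

\medskip
\noindent(i) $\Rightarrow$ (iv) $\Rightarrow$ (v). A compact open subgroup $U$ with $\alpha(U) \le U$ lies in $\para_G(g) = Q$. So $Q$ is open in $G$, and hence $P \cap Q$ is open in $P$.

\medskip
\noindent(v) $\Rightarrow$ (iii). Take a compact open subgroup $W$ of $P$ inside $P \cap Q$. By \eqref{eq:uniform}, the groups $\alpha^n(W)$ for $n \in \Zb$ lie in one compact subset of $P$. Their measures $\Delta_P(g)^n\mu(W)$ are therefore bounded, so $\Delta_P(g)=1$.

\medskip
\noindent(iii) $\Rightarrow$ (vi). Let $h \in P$ and let $O$ be a bounded open neighbourhood of $h$ in $P$. The set $E = \bigcup_{n \ge 0}\alpha^{-n}(O)$ is open in $P$, and bounded by \eqref{eq:uniform}. Its subset $\alpha\inv(E)$ has the same finite measure, and so is dense in $E$. Hence the compact set $\overline{E}$ satisfies $\alpha(\overline{E}) = \overline{E}$. It contains $h$, so $h \in \para_G(g) = Q$.

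\medskip
\noindent(vi) $\Rightarrow$ (i). For any compact open subgroup $U$ of $G$ we have $U_+ \le P \le Q$. By \eqref{eq:uniform}, Proposition~\ref{prop:witness} applies.

\medskip
\noindent(ii) $\Leftrightarrow$ (iii). This is the equivalence of (i) and (iii), just proved, for the group $P$ in place of $G$.

\medskip
\noindent(vii) $\Rightarrow$ (vi). For $h \in P$, the hyperbolic element $hgh\inv$ has attracting point $\xi_+$ and repelling point $h\xi_-$. So $h\xi_- = \xi_-$.

\medskip
\noindent(vi) $\Rightarrow$ (vii). Let $h \in G$ be hyperbolic with attracting point $\xi_+$. The forward orbits of $x$ under $h$ and $g$ are at finite Hausdorff distance, so for $n \ge 0$ we can write $h^n = g^{m_n}k_n$ with $m_n \ge 0$ and $\ell(k_n)$ bounded. Since $g,h \in P$, we have $k_n \in P \le Q$. Lemma~\ref{lem:displacement} for $g\inv$ now gives
\[
d(h^{-n}x,g^{-m_n}x) = d(k_n\inv g^{-m_n}x,g^{-m_n}x) \le 3\ell(k_n)+c.
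\]
So the backward orbit of $x$ under $h$ lies in a bounded neighbourhood of its backward orbit under $g$. By Lemma~\ref{lem:rays}, the two repelling points coincide.
\end{proof}

\begin{rem}
The implication (iii) $\Rightarrow$ (vi) is a Poincar\'e recurrence argument, and shortens the comparison of measures in \cite[Proposition~3.9]{Reid}. For related uses of unimodularity in CAT(0) geometry, see \cite[\S4]{CM}.
\end{rem}

\section{Minimizing subgroups}\label{sec:tidy}

We keep the notation $P$, $Q$, $\mu$ of the previous proof. The manipulations of compact open subgroups in this section are standard in scale theory; compare \cite[\S2]{BGLR}.

\begin{proof}[Proof of Theorem~\ref{thm:tidy}]
For a compact open subgroup $U$ of $G$, write $i(U) = |U : U \cap \alpha\inv(U)|$, so that $s_G(g)$ is the least value of $i$. With $W = U \cap P$ we have
\[
i(U) \ge |W : W \cap \alpha\inv(W)| \ge \frac{\mu(W)}{\mu(\alpha\inv(W))} = \Delta_P(g).
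\]
The first inequality is an equality exactly when $U = (U \cap \alpha\inv(U))W$. The second is an equality exactly when $\alpha\inv(W) \le W$, that is, when $W = U_+$. So $i(U) = \Delta_P(g)$ if and only if
\begin{equation}\label{eq:tidy}
U \cap P = U_+ \quad \text{and} \quad U = (U \cap \alpha\inv(U))U_+.
\end{equation}

We show that \eqref{eq:tidy} can be achieved. The element $g\inv$ of the group $P$ trivially satisfies condition (vi) of Theorem~\ref{thm:main}, so $P$ has a compact open subgroup $W$ with $\alpha\inv(W) \le W$. Choose a compact open subgroup $N$ of $G$ with $N \cap P \le W$. After intersecting its finitely many $W$-conjugates, we may assume that $W$ normalizes $N$. Then $U = NW$ is a compact open subgroup with $U \cap P = W$, so $U_+ = W$. The subgroup $V$ given by Lemma~\ref{lem:shrink} has $V \cap P = W = V_+$, and so satisfies \eqref{eq:tidy}.

Hence $s_G(g) = \Delta_P(g)$, and \eqref{eq:tidy} characterizes the minimizing subgroups. The same formula for $P$ in place of $G$ gives $s_P(g) = \Delta_P(g)$.

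Suppose that $U$ satisfies the three conditions in the theorem. The second gives $U \cap P = U_+$ and the third gives $U \cap Q \le U \cap \alpha\inv(U)$. Taking inverses in the first, we obtain \eqref{eq:tidy}.

Conversely, suppose that $U$ is minimizing for $g$. Since $i(U)/|U : U \cap \alpha(U)| = \Delta_G(g)$ does not depend on $U$, it is also minimizing for $g\inv$. So \eqref{eq:tidy} gives both $U \cap P = U_+$ and $U \cap Q = U_-$, and it remains only to show that $U = U_+U_-$. Put $U_n = \bigcap_{j=0}^n\alpha^{-j}(U)$. Then
\[
i(U_n) = |U_n : U_n \cap \alpha^{-n-1}(U)| \le |\alpha^{-n}(U) : \alpha^{-n}(U) \cap \alpha^{-n-1}(U)| = i(U),
\]
so $U_n$ is minimizing, and \eqref{eq:tidy} gives $U_n \subseteq U_{n+1}U_+$. By induction $U = U_nU_+$ for all $n$. For $u \in U$, the nested compact sets $uU_+ \cap U_n$ are thus nonempty, and a common point of them lies in $U_-$. Hence $U = U_-U_+$, and taking inverses gives $U = U_+U_-$.
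\end{proof}

\end{document}
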